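\documentclass[floatfix,eqsecnum]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}

\title{Exact phase-coherent transmission through a multimode chain of barriers with L\'{e}vy spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When interference is neglected, the average conductance of a chain of tunnel barriers with spacing distribution $p(s)\propto s^{-1-\alpha}$ decays with length as $L^{-\alpha}\ln L$ for $0<\alpha<1$. We solve this problem with full phase coherence, assuming complete mode mixing and broken time-reversal symmetry. The shot noise and all conductance moments are obtained exactly for any length, any number of modes $N$, and any barrier transparency $\Gamma$. At finite $N$ every moment ultimately decays as $L^{-\alpha}$, for all $\alpha>0$. For large $N$ we derive the crossover from the incoherent result, uniformly in $N$ and $L$. Localization cuts off the logarithm at $\ln\xi$, with $\xi=N\Gamma/(1-\Gamma)$. The Fano factor does not reach $1/3$, but saturates at an $\alpha$-independent value, which we give in closed form for weak barriers and for many modes.
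\end{abstract}
\maketitle

\section{Introduction}

The optical L\'{e}vy glass of Barthelemy, Bertolotti, and Wiersma \cite{Bar08} is a medium with frozen voids of all sizes. Its simplest model is a line of barriers with independent spacings, drawn from a distribution $p(s)\propto s^{-1-\alpha}$ \cite{Bar00}. Beenakker, Groth, and Akhmerov \cite{Bee09} calculated the transmission over a distance $L$ from one of the barriers, by adding the barrier resistances in series. They found an average conductance $\propto L^{-\alpha}\ln L$ for $0<\alpha<1$ and $\propto 1/L$ for $1<\alpha<2$, higher moments $\propto L^{-\alpha}$, and a Fano factor that tends to $1/3$. The conductance distribution \cite{Sib11} and the classical dynamics \cite{Bur10} were studied subsequently.

Series addition holds if the coherence length is short, or if the number $N$ of mixed modes is infinite. The effect of interference was posed as an open problem in Ref.\ \cite{Bee09}. Work on coherent L\'{e}vy wires has mostly dealt with a single mode \cite{Boo07,Fal10,Sib19}. Falceto and Gopar \cite{Fal10} averaged the solution of the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation \cite{Bee97} over the number of scatterers, an approach that gives a mean transmission $\propto L^{-\alpha}$. Amanatidis \textit{et al.} \cite{Ama17} extended it to several modes, using an approximate DMPK solution with a fitted constant, integrated numerically for $N=2,3$. The DMPK equation assumes weak scatterers. That is a real restriction here, because the averages are sensitive to samples with only a few barriers. We know of no theory that covers tunnel barriers at finite $N$, or that connects the coherent and incoherent scaling laws.

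Here we give such a theory. The exact solution for all $N$, $L$, $p(s)$, and barrier transparencies $\Gamma$ is contained in Eqs.\ \eqref{exact}--\eqref{renewal} and \eqref{Lambda}. Let $q\propto L^{-\alpha}$ be the probability that a spacing exceeds $L$, and let $\xi=N\Gamma/(1-\Gamma)$. For $0<\alpha<1$ and large $N$ and $L$, in any proportion, the dimensionless conductance has the average
\begin{equation}
\langle g\rangle=\xi q\,[\ln\min(\xi,1/q)+O(1)].\label{headline}
\end{equation}
We determine the $O(1)$ term as well. The law of Ref.\ \cite{Bee09} is the branch $1/q\ll\xi$. For $1<\alpha<2$ the $1/L$ decay turns exponential and then algebraic again. In both cases the Fano factor saturates above $1/3$.

Our method builds on the theory of ordinary wires. The DMPK equation without time-reversal symmetry was solved by Beenakker and Rejaei \cite{Bee93}. Frahm \cite{Fra95} obtained its correlation functions from an expansion in Legendre functions, which for $N\to\infty$ reproduces Zirnbauer's sigma-model formula \cite{Zir92,Bro96}. Spherical functions are an established tool for products of invariant random matrices \cite{Kie16}, and invariant pseudo-unitary ensembles were recently studied in connection with the DMPK equation \cite{Wan26}. The step taken here is to carry the Legendre expansion over to barriers of arbitrary strength, with error bounds that are uniform in the number of barriers. That uniformity is what the L\'{e}vy average requires.

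\section{Formulation of the problem}

The barriers are at $x_{0}=0^{+}<x_{1}<x_{2}<\cdots$, as in Ref.\ \cite{Bee09}. The spacings are independent with density $p(s)$, and $s^{1+\alpha}p(s)$ has a finite nonzero limit for $s\to\infty$. Let $n\geq1$ be the number of barriers in $(0,L)$. We write
\begin{equation}
q=q(L)=\int_{L}^{\infty}p(s)\,ds,\qquad W_{j}={\rm Prob}(n\leq j)={\rm Prob}(x_{j}>L),\qquad w_{j}=W_{j}-W_{j-1}.
\end{equation}

Each barrier transmits each of the $N$ modes with probability $\Gamma=1/(1+\lambda)$, where $0<\lambda<\infty$. Between barriers the modes are mixed without backscattering, so the transfer matrix is
\begin{equation}
M=M_{0}U_{n-1}M_{0}\cdots U_{1}M_{0},\qquad
M_{0}=\begin{pmatrix}\sqrt{1+\lambda}&\sqrt{\lambda}\\ \sqrt{\lambda}&\sqrt{1+\lambda}\end{pmatrix}\otimes 1_{N}.
\end{equation}
The $U_{j}$ are Haar distributed in $K={\rm U}(N)\times{\rm U}(N)$, independently of each other and of the spacings. This describes complete mode mixing with broken time-reversal symmetry. The transmission eigenvalues $T_{1},\ldots,T_{N}$ of $M$ give the zero-temperature conductance, shot noise, and Fano factor \cite{Bee97},
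\begin{equation}
g=\sum_{i}T_{i},\qquad \sigma=\sum_{i}T_{i}(1-T_{i}),\qquad F=\langle\sigma\rangle/\langle g\rangle.
\end{equation}
The average over the $U_{j}$ at fixed $n$ is denoted by $\langle\cdots\rangle_{n}$, and the full average is $\langle\cdots\rangle=\sum_{n}w_{n}\langle\cdots\rangle_{n}$.

The classical resistance of $n$ barriers, in units of $h/e^{2}$, is
\begin{equation}
t_{n}=(1+n\lambda)/N=(n+1/\lambda)/\xi,\qquad \xi=N/\lambda.
\end{equation}
Thus $\xi$ is the localization length, counted in barriers. Below, $\psi$ is the digamma function, $\gamma_{E}$ is Euler's constant, and $x!$ denotes the gamma function of $x+1$.

\section{Arbitrary moments}
\label{moments}

\subsection{Multiplicative averages}

Put $z_{i}=2/T_{i}-1$ and let $P_{\nu}$ be the Legendre function. For complex $\nu_{1},\ldots,\nu_{N}$ consider
\begin{equation}
\Phi(M)={\rm constant}\times\frac{\det[P_{\nu_{j}}(z_{i})]}{\prod_{i<j}(z_{j}-z_{i})},\qquad\Phi(1)=1.\label{BK}
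\end{equation}
By the Berezin-Karpelevich theorem \cite{Ber58} these are the spherical functions of ${\rm SU}(N,N)$. We use two of their standard properties \cite{Hel84}. The first is the product formula $\int_{K}dU\,\Phi(MUM')=\Phi(M)\Phi(M')$, which implies
\begin{equation}
\langle\Phi\rangle_{n}=\Phi(M_{0})^{n}.\label{product}
\end{equation}
The second is Harish-Chandra's integral
\begin{equation}
\Phi(M)=\int_{K}dU\,\exp\Bigl[\sum_{j}(\nu_{j}-j+1)\,\eta_{j}(MU)\Bigr],\label{HC}
\end{equation}
in which the $\eta_{j}$ are real continuous functions.

We need the case in which the $\nu_{j}$ equal $0,1,\ldots,N-1$, except that one integer $m$ is replaced by $\nu=-\frac12+ik$. Call this function $\Phi_{mk}$, and define
\begin{equation}
l_{j}=j+\tfrac12,\qquad l=l_{m},\qquad\epsilon=k^{2}+l^{2},\qquad\omega=\epsilon-2m(m+1),\qquad\Lambda=\Lambda_{mk}=\Phi_{mk}(M_{0}).
\end{equation}
Note that $\epsilon\geq\frac14$ and $|\omega|\leq\epsilon$.

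Take the polynomial of degree $N-1$ that interpolates $P_{\nu}(z)$ at $z_{1},\ldots,z_{N}$, and let $\Psi_{mk}$ be its coefficient of $P_{m}(z)$. Cramer's rule shows that $\Psi_{mk}=\Psi_{mk}(1)\Phi_{mk}$. When all $z_{i}=1$ the interpolation is a Taylor expansion, with coefficients given by
\begin{equation}
P_{\nu}^{(j)}(1)=\frac{1}{2^{j}j!}\prod_{i<j}(E-E_{i}),\qquad E=\nu(\nu+1),\qquad E_{i}=i(i+1).\label{Taylor}
\end{equation}
Hence $\Psi_{mk}(1)$ is a polynomial of degree $N-1$ in $E$, equal to $\delta_{mi}$ at $E=E_{i}$ for $i<N$. With the product formulas for $\cos$ and $\cosh$ this gives
\begin{equation}
\Psi_{mk}(1)=\prod_{j<N,\,j\neq m}\frac{l_{j}^{2}+k^{2}}{l_{j}^{2}-l^{2}}=(-1)^{m}\frac{2l\cosh\pi k}{\pi\epsilon}\,A,\qquad
A=\prod_{j\geq N}\frac{l_{j}^{2}-l^{2}}{l_{j}^{2}+k^{2}}.\label{Adef}
\end{equation}
The factor $A$ is positive for $m<N$, vanishes for $m\geq N$, and decays exponentially in $k$.

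\subsection{Conductance and shot noise}

We start from Mehler's formula \cite{DLMF}, valid for $z\geq1$ and $u\geq0$,
\begin{equation}
\frac{1}{z+1+2u}=\int_{0}^{\infty}dk\,\frac{\pi k\tanh\pi k}{\cosh\pi k}P_{\nu}(z)P_{\nu}(1+2u).
\end{equation}
Interpolate both sides in $z$ at the nodes $z_{i}$. The left-hand side becomes $(z+1+2u)^{-1}[1-\prod_{i}(z_{i}-z)/(z_{i}+1+2u)]$. Setting $z=2v-1$ we obtain an identity that holds for each sample,
\begin{equation}
\frac{1}{u+v}\Bigl[1-\prod_{i}\frac{1-vT_{i}}{1+uT_{i}}\Bigr]=\int d\mu\,P_{\nu}(1+2u)P_{m}(1-2v)\,A\,\Phi_{mk},\qquad
\int d\mu\equiv\sum_{m=0}^{\infty}\int_{0}^{\infty}dk\,\frac{4lk\tanh\pi k}{\epsilon}.\label{identity}
\end{equation}
We may differentiate under the integral, because the derivatives of $P_{\nu}$ grow only polynomially in $k$ [see Eq.\ \eqref{fplusbound}].

The left-hand side equals $\sum_{a,b}(-u)^{a}(-v)^{b}s_{(a|b)}$, where $s_{(a|b)}$ is the Schur function of the $T_{i}$ for a hook partition \cite{Mac95}. Therefore
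\begin{equation}
s_{(a|b)}=\int d\mu\,c_{a}(k)\tilde{c}_{b}(m)A\Phi_{mk},\qquad c_{a}=\frac{\prod_{j<a}(k^{2}+l_{j}^{2})}{a!^{2}},\qquad\tilde{c}_{b}=\frac{\prod_{j<b}(l^{2}-l_{j}^{2})}{b!^{2}}.\label{hooks}
\end{equation}
We have $g=s_{(0|0)}$, $g^{2}=s_{(1|0)}+s_{(0|1)}$, and $\sum_{i}T_{i}^{2}=s_{(1|0)}-s_{(0|1)}$. With Eq.\ \eqref{product} it follows that
\begin{equation}
\langle g\rangle_{n}=\int d\mu\,A\Lambda^{n},\qquad
\langle g^{2}\rangle_{n}=\int d\mu\,\epsilon A\Lambda^{n},\qquad
\langle\sigma-\tfrac13g\rangle_{n}=\int d\mu\,(\tfrac23-\omega)A\Lambda^{n}.\label{exact}
\end{equation}
For $n=0$ this gives $\int d\mu\,A=N$.

A general power $g^{p}$ is the sum of all Schur functions of degree $p$, each weighted by the number of standard tableaux of its shape. Giambelli's formula \cite{Mac95} expresses these as $s_{(a_{1}\ldots a_{d}|b_{1}\ldots b_{d})}=\det[s_{(a_{i}|b_{j})}]$. Substitution of Eq.\ \eqref{hooks} produces the determinant $\det[\Psi_{m_{j}k_{i}}]$. By Cramer's rule it is again a multiple of a function \eqref{BK}, now with $d$ integers replaced. Hence
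\begin{equation}
\langle s_{(a_{1}\ldots a_{d}|b_{1}\ldots b_{d})}\rangle_{n}=\int\prod_{i=1}^{d}\bigl[d\mu_{i}\,\epsilon_{m_{i}k_{i}}c_{a_{i}}(k_{i})\tilde{c}_{b_{i}}(m_{i})\bigr]\,\Delta_{0}\Bigl(\frac{\Delta_{1}}{\Delta_{0}}\Bigr)^{n},\qquad
\Delta_{e}=\det\bigl[(A\Lambda^{e}/\epsilon)_{m_{j}k_{i}}\bigr].\label{allmoments}
\end{equation}
Only distinct $m_{j}<N$ contribute. The determinant $\Delta_{0}$ is then of Cauchy type and is nonzero for almost all $k_{i}$.

The dependence on $n$ is purely exponential, so the average over the spacings is immediate. With $\hat{p}(x)=\int_{0}^{\infty}e^{-xs}p(s)\,ds$ one has
\begin{equation}
\int_{0}^{\infty}dL\,e^{-xL}\sum_{n}w_{n}\Lambda^{n}=\frac{\Lambda\,[1-\hat{p}(x)]}{x\,[1-\Lambda\hat{p}(x)]},\label{renewal}
\end{equation}
and the same with $\Delta_{1}/\Delta_{0}$ in place of $\Lambda$.

\subsection{The single-barrier factor}

For one barrier all nodes equal $z_{0}=1+2\lambda$, and the interpolating polynomial is the Taylor polynomial of $P_{\nu}$ at $z_{0}$. Its derivative with respect to $z_{0}$ is the single term $P_{\nu}^{(N)}(z_{0})(z-z_{0})^{N-1}/(N-1)!$. So $d\Lambda/d\lambda$ factorizes.

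At $z_{0}=1$, Eq.\ \eqref{Taylor} shows that $\partial\Psi_{mk}/\partial z_{0}$ is a polynomial in $E$ with zeros $E_{0},\ldots,E_{N-1}$. Its leading coefficient is $1/2N$ times that of $\Psi_{mk}(1)$. Hence $d\Lambda/d\lambda=-\epsilon/N$ at $\lambda=0$, and
\begin{align}
&\Lambda=1-\frac{\epsilon}{N}\int_{0}^{\lambda}d\lambda'\,f_{+}(\lambda')f_{-}(\lambda'),\label{Lambda}\\
&f_{+}(\lambda)=(1+\lambda)^{N}P_{\nu}^{(N)}(z_{0})/P_{\nu}^{(N)}(1)={}_{2}F_{1}(\tfrac12+ik,\tfrac12-ik;N+1;-\lambda),\\
&f_{-}(\lambda)=\frac{\int_{-1}^{1}dz\,P_{m}(z)(z_{0}-z)^{N-1}}{(1+\lambda)^{N}\int_{-1}^{1}dz\,P_{m}(z)(1-z)^{N-1}}
=\frac{(N+m)!}{m!\,(N-1)!}\int_{0}^{1/\lambda}dy\,\frac{y^{m}(1-\lambda y)^{m}}{(1+y)^{N+m+1}}.\label{fminus}
\end{align}
The last form follows from Rodrigues' formula and the substitution $1+z=2(1+\lambda)y/(1+y)$.

Both functions equal $1$ at $\lambda=0$ and satisfy
\begin{equation}
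f_{\pm}'+\kappa_{\pm}f_{\pm}=\mp N^{-1}{\cal L}f_{\pm},\qquad{\cal L}f=[\lambda(1+\lambda)f']',\qquad\kappa_{+}=\frac{k^{2}+\frac14}{N},\qquad\kappa_{-}=\frac{m(m+1)}{N}.\label{ODE}
\end{equation}
For $f_{+}$ this is the hypergeometric equation. For $f_{-}$ it follows from Legendre's equation, because $\Omega=(z_{0}-z)^{N-1}(1+z_{0})^{-N}$ obeys $\partial_{z_{0}}[(z_{0}^{2}-1)\partial_{z_{0}}-2N]\Omega=\partial_{z}(z^{2}-1)\partial_{z}\Omega$.

The derivative $f=f_{+}^{(j)}$ solves $\lambda(1+\lambda)f''+[N+1+j+(2j+2)\lambda]f'+(k^{2}+l_{j}^{2})f=0$. The quantity $(k^{2}+l_{j}^{2})f^{2}+\lambda(1+\lambda)f'^{2}$ therefore decreases with $\lambda$, so that
\begin{equation}
|f_{+}^{(j)}(\lambda)|\leq|f_{+}^{(j)}(0)|=\prod_{i<j}\frac{k^{2}+l_{i}^{2}}{N+1+i}.\label{fplusbound}
\end{equation}
The case $N=0$ bounds the derivatives of $P_{\nu}$ itself.

Finally, we have
\begin{equation}
|\Lambda_{mk}|\leq\Lambda_{00}<1,\qquad|\Delta_{1}/\Delta_{0}|\leq\Lambda_{00}.\label{gap}
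\end{equation}
Indeed, by Eq.\ \eqref{HC}, $|\Phi|$ can only increase if the $\nu_{j}$ are replaced by their real parts. For real arguments $\Phi$ is convex, symmetric, and even in each $\nu_{j}+\frac12$, so it increases with each $|\nu_{j}+\frac12|$. After ordering, these numbers are termwise at most $0,l_{1},\ldots,l_{N-1}$, which are the values for $\Phi_{00}$. That $\Lambda_{00}<1$ follows from Eq.\ \eqref{Lambda}, since $f_{\pm}>0$ for $k=m=0$.

\section{Scaling with length}

\subsection{Fixed number of modes}
\label{fixedN}

Let $X$ stand for $\sigma$ or $g^{p}$, $p=1,2,\ldots$. Since $\sigma\leq g\leq N$, Eqs.\ \eqref{exact} and \eqref{gap} show that $\langle X\rangle_{n}$ decays exponentially in $n$. Summation by parts gives $\langle X\rangle=\sum_{n}(\langle X\rangle_{n}-\langle X\rangle_{n+1})W_{n}$.

For a power-law tail $W_{n}/q\to n$ at fixed $n$ \cite{Fel71}, while $W_{n}\leq n\,q(L/n)\leq{\rm constant}\times n^{1+\alpha}q$ for large $L$. By dominated convergence, for every $\alpha>0$,
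\begin{equation}
\lim_{L\to\infty}\frac{\langle X\rangle}{q}=\sum_{n=1}^{\infty}\langle X\rangle_{n},\qquad\text{in particular}\quad\lim_{L\to\infty}\frac{\langle g\rangle}{q}=\int d\mu\,\frac{A\Lambda}{1-\Lambda}.\label{plateau}
\end{equation}
All moments decay as $L^{-\alpha}$, without a logarithm. The Fano factor has a limit $F_{\infty}$ that does not depend on $p(s)$.

The first equality in Eq.\ \eqref{plateau} also holds with time-reversal symmetry, when $M\in{\rm Sp}(2N,\bm{R})$ and $K={\rm U}(N)$. To see this, start from the spherical function $\Phi\equiv1$ and change its smallest spectral parameter from $\frac12$ to $\zeta$. By Harish-Chandra's integral $\Phi(M_{0})$ is strictly convex in $\zeta$ and equals $1$ at $\zeta=\pm\frac12$, so it is less than $1$ at $\zeta=\frac14$. The two-sided estimate of Ref.\ \cite{Nar14} says that this $\Phi$ lies between two positive multiples of $(\max_{i}T_{i})^{1/4}$. Hence $g\leq{\rm constant}\times\Phi$, and $\langle g\rangle_{n}$ again decays exponentially.

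We return to broken time-reversal symmetry. For weak barriers the amplitudes can be evaluated in closed form. When $\lambda\to0$ we have $\lambda\Lambda/(1-\Lambda)\to N/\epsilon$, with a uniform bound provided by Eq.\ \eqref{gap}. The amplitudes of $\langle g\rangle$ and $\langle\sigma-\frac13g\rangle$ then become $\xi I_{N}$ and $\xi K_{N}$, with
\begin{equation}
I_{N}=\int d\mu\,\frac{A}{\epsilon},\qquad K_{N}=\int d\mu\,(\tfrac23-\omega)\frac{A}{\epsilon}=\tfrac23I_{N}-N+2\int d\mu\,m(m+1)\frac{A}{\epsilon}.
\end{equation}

Neumann's integral for the Legendre function $Q_{m}$ gives \cite{DLMF}
\begin{equation}
\int_{0}^{\infty}du\int_{0}^{1}dv\,\frac{P_{\nu}(1+2u)P_{m}(1-2v)}{u+v}=\int_{1}^{\infty}dz\,P_{\nu}(z)Q_{m}(z)=\frac{1}{\epsilon}.
\end{equation}
We apply this double integral to Eq.\ \eqref{identity} with all $T_{i}=1$. The left-hand side of that equation is then $(1+u)^{-1}\sum_{j<N}\rho^{j}$, with $\rho=(1-v)/(1+u)$. A factor $m(m+1)$ is generated by the operator $-\partial_{v}v(1-v)\partial_{v}$, which we integrate by parts once. Integration over $u$ at fixed $\rho$ leaves
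\begin{align}
I_{N}&=\sum_{j<N}\int_{0}^{1}d\rho\,\frac{\rho^{j}\ln(1/\rho)}{1-\rho}=\sum_{j=1}^{N}\psi'(j),\\
\int d\mu\,m(m+1)\frac{A}{\epsilon}&=\sum_{j<N}j\int_{0}^{1}d\rho\,\rho^{j}\,\frac{1-\rho+\rho\ln\rho}{(1-\rho)^{2}}=\sum_{j=1}^{N}(j-1)[j\psi'(j)-1].
\end{align}
Inserting $\psi'(j)=\sum_{i\geq j}i^{-2}$ we find
\begin{equation}
I_{N}=\sum_{i=1}^{\infty}\frac{\min(i,N)}{i^{2}},\qquad K_{N}=\frac23\sum_{i=1}^{\infty}\frac{\min(i,N)^{3}}{i^{2}}-N^{2}.\label{IK}
\end{equation}
The Stirling series of $\psi'$ gives $I_{N}=\ln N+1+\gamma_{E}+O(1/N)$ and $\frac19-\frac{1}{45}N^{-2}<K_{N}<\frac19$.

\subsection{Asymptotic expansions for many modes}

From now on $\Gamma$ is fixed and $N$ is large. Constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $\Gamma$, on $p(s)$, and on the order of the moment. Put $\theta=\epsilon/N=\kappa_{+}+\kappa_{-}$, and note that $\kappa_{+}-\kappa_{-}=\omega/N$.

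On the interval $[0,\lambda]$ we have $|f_{\pm}^{(j)}|\leq C\theta^{j}$ for $j\leq3$. For $f_{+}$ this is Eq.\ \eqref{fplusbound}. For $f_{-}$ and $m\geq3$, differentiation of Eq.\ \eqref{fminus} gives $|f_{-}^{(j)}|\leq m^{j}\prod_{i=1}^{j}(m+i)/(N-i)$. For $m\leq2$ we extend that integral to infinity. The result is a polynomial in $\lambda$ that obeys the bound. The added piece and its first three derivatives are at most a power of $N$ times $[\lambda/(1+\lambda)]^{N-3}$, which is negligible because $\theta\geq1/4N$.

Write Eq.\ \eqref{ODE} as
\begin{equation}
f_{\pm}(\lambda)=e^{-\kappa_{\pm}\lambda}\mp\frac1N\int_{0}^{\lambda}d\lambda'\,e^{-\kappa_{\pm}(\lambda-\lambda')}{\cal L}f_{\pm}(\lambda').
\end{equation}
Together with Eq.\ \eqref{ODE} and its derivative, this shows that $f_{\pm}-e^{-\kappa_{\pm}\lambda}$ and its first two derivatives are $O[\theta(1+\theta)^{3}/N]$. One more iteration gives
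\begin{equation}
f_{\pm}=e^{-\kappa_{\pm}\lambda}\bigl[1\mp(\kappa_{\pm}^{2}\varphi-\kappa_{\pm}\varphi')/N\bigr]+O[\theta(1+\theta)^{3}/N^{2}],\qquad\varphi=\tfrac12\lambda^{2}+\tfrac13\lambda^{3}.
\end{equation}
To this accuracy $f_{+}f_{-}=e^{-\theta\lambda}+\omega N^{-2}(\varphi e^{-\theta\lambda})'$. Hence Eq.\ \eqref{Lambda} becomes
\begin{equation}
\Lambda=e^{-\lambda\theta}(1-\varphi\theta\omega/N^{2})+O[\theta^{2}(1+\theta)^{3}/N^{2}].\label{Lambdaexp}
\end{equation}
In particular $\Lambda_{00}\leq e^{-c/N}$.

Consider first the region $\theta\leq\ln^{2}N$. Expanding the logarithm of the product \eqref{Adef} we obtain
\begin{equation}
A=e^{-\theta}\bigl\{1+\theta\omega/6N^{2}+O[\theta(1+\theta)^{3}/N^{2}]\bigr\}.\label{Aexp}
\end{equation}
Eq.\ \eqref{Lambdaexp} implies $|\Lambda-e^{-\lambda\theta}|\leq C\theta^{2}/N$ and $|\Lambda|\leq e^{-c\min(\theta,1)}$ in this region. We expand $\Lambda^{n}$ to first order around $e^{-n\lambda\theta}$. The remainder is at most $Cn^{2}\theta^{4}N^{-2}e^{-cn\min(\theta,1)}$. Absorbing powers of $\theta$ and $n\theta$ into the exponentials, we find
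\begin{equation}
A\Lambda^{n}=e^{-\epsilon t_{n}}\Bigl(1-\frac{\chi_{n}\epsilon\omega}{6N^{3}}\Bigr)+O\bigl[N^{-2}\theta e^{-c\theta-cn\min(\theta,1)}\bigr],\qquad\chi_{n}=n\lambda^{2}(3+2\lambda)-1.\label{ALexp}
\end{equation}

For $\theta>\ln^{2}N$ we use $|\Lambda|\leq e^{-c/N}$ and $A\leq(1+\theta/4N)^{-N}$. The latter bound follows by keeping the factors with $j<2N$ in Eq.\ \eqref{Adef}, each of which is at most $(1+\epsilon/l_{j}^{2})^{-1}$. As a measure in $\epsilon$, $d\mu$ has density at most $4$. So this region contributes to Eq.\ \eqref{exact} less than $e^{-cn/N}$ times any inverse power of $N$. The same is true for the explicit terms in Eq.\ \eqref{ALexp}.

Integration now gives, uniformly in $n\geq1$,
\begin{align}
&\langle g\rangle_{n}={\cal G}(t_{n})+O(n^{-2}),\qquad\langle g^{2}\rangle_{n}=-{\cal G}'(t_{n})+O(Nn^{-3}),\label{gn}\\
&\langle\sigma-\tfrac13g\rangle_{n}={\cal K}(t_{n})+\chi_{n}{\cal J}(t_{n})/6N^{3}+O(n^{-2}),\label{sn}\\
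&{\cal G}(t)=\int d\mu\,e^{-\epsilon t},\qquad{\cal K}(t)=\int d\mu\,(\tfrac23-\omega)e^{-\epsilon t},\qquad{\cal J}(t)=\int d\mu\,\epsilon\omega^{2}e^{-\epsilon t}.
\end{align}
Here ${\cal G}$ is Zirnbauer's function \cite{Zir92}. All three functions decay exponentially at large $t$, with ${\cal G}\simeq2(\pi/t)^{3/2}e^{-t/4}$.

For small $t$ we use the Euler-Maclaurin and Taylor expansions
\begin{equation}
\sum_{m}2le^{-l^{2}t}=\frac1t+\frac1{12}+\frac{7t}{480}+\cdots,\qquad\int_{0}^{\infty}dk\,2k\tanh(\pi k)e^{-k^{2}t}=\frac1t-\frac1{12}+\frac{7t}{480}+\cdots,
\end{equation}
which may be differentiated termwise. The functions ${\cal G}'$, ${\cal K}'$, and ${\cal J}$ are bilinear in these two series and their derivatives. One finds $-{\cal G}'=t^{-2}+O(1)$, ${\cal K}'=O(1)$, and ${\cal J}\simeq2t^{-4}$. Thus ${\cal G}=1/t+O(1)$ and ${\cal K}$ is bounded.

Substitution of Eq.\ \eqref{Aexp} into the definitions of $I_{N}$ and $K_{N}$ gives
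\begin{equation}
I_{N}=\int_{1/N}^{\infty}{\cal G}\,dt+o(1),\qquad K_{N}=\int_{1/N}^{\infty}\Bigl({\cal K}-\frac{{\cal J}}{6N^{3}}\Bigr)dt+o(1).
\end{equation}
The ${\cal J}$ term tends to $-\frac19$. Comparison with Eq.\ \eqref{IK} fixes two constants,
\begin{equation}
\lim_{\tau\to0}\Bigl[\ln\tau+\int_{\tau}^{\infty}{\cal G}\,dt\Bigr]=1+\gamma_{E},\qquad\int_{0}^{\infty}{\cal K}\,dt=\frac29.\label{constants}
\end{equation}

\subsection{Average over the number of barriers}

We now take $0<\alpha<1$ or $1<\alpha<2$, and let $N$ and $L$ tend to infinity in an arbitrary way. The typical number of barriers is
\begin{equation}
n_{L}=\frac{1}{(-\alpha)!\,q}\quad(\alpha<1),\qquad n_{L}=L/\bar{s}\quad(\alpha>1),
\end{equation}
where $\bar{s}$ is the mean spacing. Define $r=n_{L}/\xi$ and $n_{*}=\min(\xi,n_{L})$.

In both ranges $\langle\min(1,s/L)\rangle\leq C/n_{L}$. For $\alpha<1$ this implies $W_{n}\leq Cnq$ for all $n$. For $\alpha>1$, truncation of the spacings at $x$ and Chebyshev's inequality give
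\begin{equation}
{\rm Prob}(|x_{n}-n\bar{s}|>x)\leq Cnx^{-\alpha},\label{cheb}
\end{equation}
so that $W_{n}\leq Cnq$ for $n\leq n_{L}/2$. We need the sharper statement
\begin{equation}
|W_{n}-nq|\leq Cn^{2}q/n_{L},\qquad n\leq n_{L}/2.\label{bigjump}
\end{equation}

It suffices to prove this for $n\leq n_{L}/8$. The lower bound follows from $W_{n}\geq1-(1-q)^{n}$. For the upper bound we distinguish two cases. If no spacing exceeds $L/4$, then $x_{n}>L$ requires two successive advances by more than $L/4$. This has probability at most ${\rm Prob}(x_{n}>L/4)^{2}\leq C(nq)^{2}$. The other case has probability at most
\begin{equation}
n\,\bigl\langle q\bigl(\max(L/4,L-x_{n-1})\bigr)\bigr\rangle\leq nq\,[1+C\langle\min(1,x_{n-1}/L)\rangle]\leq nq\,(1+Cn/n_{L}).
\end{equation}
This proves Eq.\ \eqref{bigjump}.

It follows that $w_{n}/q\to1$ at fixed $n$, and that $\sum_{n>j}w_{n}n^{-2}\leq Cq/j+4n_{L}^{-2}$, with $n_{L}^{-2}=o(q)$. So any sequence that is $O(n^{-2})$ and converges termwise as $N\to\infty$ may be averaged by replacing $w_{n}$ with $q$. This has three consequences.

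First, the $O(n^{-2})$ errors in Eqs.\ \eqref{gn} and \eqref{sn} contribute only $O(q)$.

Second, Eq.\ \eqref{gn} shows that $g/\xi\to(n+1/\lambda)^{-1}$ in mean square at fixed $n$, and that $\langle g^{p}\rangle_{n}\leq N^{p-2}\langle g^{2}\rangle_{n}\leq CN^{p}n^{-2}$. Hence
\begin{equation}
\langle g^{p}\rangle=\xi^{p}q\Bigl[\sum_{n=1}^{\infty}(n+1/\lambda)^{-p}+o(1)\Bigr],\qquad p\geq2.\label{higher}
\end{equation}

Third, the ${\cal J}$ term in Eq.\ \eqref{sn} is $O(Nn^{-3})$, so
\begin{equation}
\langle\sigma-\tfrac13g\rangle=\xi q\,[B_{\lambda}+o(1)]+\langle{\cal K}(t_{n})\rangle,\qquad B_{\lambda}=\frac{\lambda}{3}\sum_{n=1}^{\infty}\frac{\chi_{n}}{(1+n\lambda)^{4}}.\label{noise}
\end{equation}
Since $\chi_{n}\geq-1$ we have $B_{\lambda}>-\frac19$. For $\lambda\to\infty$, $B_{\lambda}\to\frac23\zeta(3)$.

It remains to average ${\cal G}$ and ${\cal K}$. Fix $0<\delta<\frac12$ and sum by parts, using Eq.\ \eqref{bigjump} and $|{\cal G}'|\leq C/t^{2}$. This shows that for $n\leq\delta n_{*}$ we may replace $w_{n}$ by $q$, with a total error $O(\delta\xi q)$. Since ${\cal G}=1/t+O(1)$,
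\begin{equation}
\sum_{n\leq\delta n_{*}}w_{n}{\cal G}(t_{n})=\xi q\,[\ln(\delta n_{*})-\psi(1+1/\lambda)+O(\delta)+o(1)].\label{smalln}
\end{equation}

\textit{The case $\alpha<1$.} The ratio $n/n_{L}$ converges in distribution to the Mittag-Leffler law \cite{Fel71}. We write its density as $h(y)/(-\alpha)!$. The function $h$ is smooth and bounded, with \cite{Mai10}
\begin{equation}
h(0)=1,\qquad\int_{0}^{\infty}dy\,y^{x-1}h(y)=\frac{(-\alpha)!\,(x-1)!}{(\alpha x-\alpha)!}\quad(x>0).\label{Mellin}
\end{equation}
For $\alpha=\frac12$ it is $h=e^{-y^{2}/4}$. We claim that
\begin{equation}
\sum_{n>\delta n_{*}}w_{n}{\cal G}(t_{n})=\xi q\Bigl[\int_{\delta n_{*}/\xi}^{\infty}dt\,h(t/r){\cal G}(t)+o(1)\Bigr],\qquad
\langle{\cal K}(t_{n})\rangle=\xi q\Bigl[\int_{0}^{\infty}dt\,h(t/r){\cal K}(t)+o(1)\Bigr].\label{largen}
\end{equation}

It is enough to check this along sequences on which $r$ has a limit in $[0,\infty]$. If the limit is finite, Eq.\ \eqref{largen} follows from the convergence in distribution. Indeed, $1/\xi q=(-\alpha)!\,r$, and the functions $r{\cal G}(ry)$ and $r{\cal K}(ry)$ are bounded and equicontinuous for $y$ away from zero, the second one for all $y$. If $r\to\infty$, Eq.\ \eqref{bigjump} shows that the weights $w_{n}/\xi q$, placed at the points $t_{n}$, converge to the uniform measure $dt$ on bounded intervals. The tails are controlled by $W_{n}\leq Cnq$ and the exponential decay of ${\cal G}$ and ${\cal K}$. Since $h(t/r)\to1$, Eq.\ \eqref{largen} holds in this case too.

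\textit{The case $\alpha>1$.} Take $\delta=\frac14$. The range $\delta n_{*}<n\leq n_{L}/2$ contributes $O(\xi q)$ to $\langle{\cal G}(t_{n})\rangle$, because $W_{n}\leq Cnq$ there. For the range $n>n_{L}/2$, note that $\xi q$ is of order $\xi^{1-\alpha}r^{-\alpha}$. If $r>\ln^{2}\xi$, then both this range and ${\cal G}(r)$ are bounded by ${\cal G}(r/2)=O(\xi q)$.

If $r\leq\ln^{2}\xi$, we split the range further. The part $n_{L}/2<n<n_{L}-\xi$ is empty unless $r>2$. By Eq.\ \eqref{cheb} it contributes at most $Cr\xi^{1-\alpha}{\cal G}(r/2)=O(\xi q)$. On the remaining part ${\cal G}(t_{n})/{\cal G}(r)$ is bounded, because $|{\cal G}'/{\cal G}|\leq C(1+1/t)$. This ratio tends to $1$ in probability, since $n-n_{L}$ is of order $n_{L}^{1/\alpha}=o(n_{*})$ by Eq.\ \eqref{cheb}. That part therefore contributes $[1+o(1)]{\cal G}(r)$.

\subsection{Results}

For $0<\alpha<1$ we add Eqs.\ \eqref{smalln} and \eqref{largen} and let $\delta\to0$. At fixed $\Gamma$, as $N,L\to\infty$ in any way,
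\begin{align}
&\langle g\rangle=\xi q\,[\ln\xi-\psi(1+1/\lambda)+{\cal U}(r)+o(1)],&&{\cal U}(r)=\lim_{\tau\to0}\Bigl[\ln\tau+\int_{\tau}^{\infty}dt\,h(t/r){\cal G}(t)\Bigr],\label{mainG}\\
&F=\frac13+\frac{B_{\lambda}+{\cal V}(r)+o(1)}{\ln\xi-\psi(1+1/\lambda)+{\cal U}(r)},&&{\cal V}(r)=\int_{0}^{\infty}dt\,h(t/r){\cal K}(t).\label{mainF}
\end{align}
The crossover functions depend only on $\alpha$. Their limits follow from Eqs.\ \eqref{Mellin} and \eqref{constants}:
\begin{align}
&{\cal U}-\ln r\to-\gamma_{E}-\alpha\psi(1-\alpha),&&{\cal V}\to0&&(r\to0),\label{smallr}\\
&{\cal U}\to1+\gamma_{E},&&{\cal V}\to\tfrac29&&(r\to\infty).\label{larger}
\end{align}
This proves Eq.\ \eqref{headline}. For $1<\alpha<2$ we have, in the same uniform sense,
\begin{equation}
\langle g\rangle=[1+o(1)]\,{\cal G}(r)+\xi q\,[\ln\min(\xi,n_{L})+O(1)].\label{mainG2}
\end{equation}
The higher moments are given by Eq.\ \eqref{higher} in both ranges. Table \ref{scalingtable} compares the two orders of limits.

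\begin{table}
\caption{\label{scalingtable} Scaling with $L$ and $\xi$. Taking $N\to\infty$ first reproduces Ref.\ \cite{Bee09}. The last column holds for $L\to\infty$ at fixed large $N$.}
\begin{ruledtabular}
\begin{tabular}{l|lll}
&$N\to\infty$ first, $0<\alpha<1$&$N\to\infty$ first, $1<\alpha<2$&$L\to\infty$ first, any $\alpha>0$\\
\hline
$\langle g\rangle$&$\xi L^{-\alpha}\ln L$&$\xi L^{-1}$&$\xi L^{-\alpha}\ln\xi$\\
$\langle g^{p}\rangle$, $p\geq2$&$\xi^{p}L^{-\alpha}$&$\xi^{p}L^{-\alpha}$&$\xi^{p}L^{-\alpha}$\\
$F-1/3$&$1/\ln L$&$L^{1-\alpha}$&$1/\ln\xi$
\end{tabular}
\end{ruledtabular}
\end{table}

These results have the following physical content.
\begin{itemize}
\item
For $\alpha<1$ the logarithm $\ln L$ is a transient, which ends at $L\propto\xi^{1/\alpha}$. It originates from the sum of the Ohmic conductances $\xi/n$, and localization terminates that sum at $n\sim\xi$.
\item
For $1<\alpha<2$ the decay is Ohmic up to $L\sim\bar{s}\xi$, then exponential up to $L\simeq4(\alpha-1)\bar{s}\xi\ln\xi$, and $\propto L^{-\alpha}$ beyond that.
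\item
The limit $F_{\infty}$ is independent of $p(s)$, so Eqs.\ \eqref{mainF} and \eqref{larger} determine it for every $\alpha>0$. Because $B_{\lambda}+\frac29>\frac19$, it exceeds $1/3$ at any $\Gamma$ once $N$ is large. For tunnel barriers ($\Gamma\to0$ taken after the large-$N$ expansion) we have
\begin{equation}
\langle g\rangle\simeq\xi q\,(\ln\xi+1+2\gamma_{E}),\qquad F_{\infty}\simeq\frac13+\frac{\frac23\zeta(3)+\frac29}{\ln\xi+1+2\gamma_{E}}.
\end{equation}
The term $\frac29$ is an interference effect, absent from series addition.
\item
For weak barriers ($\Gamma\to1$), $F_{\infty}=\frac13+K_{N}/I_{N}>\frac13$ for every $N$, with $I_{N}$ and $K_{N}$ from Eq.\ \eqref{IK}. For one mode $F_{\infty}=1-6/\pi^{2}$.
\end{itemize}

\section{Analytical tests}

Several limits can be compared with known formulas.

For $N=1$ one has $\Lambda=P_{\nu}(1+2\lambda)$, and Eq.\ \eqref{exact} is the average transmission of a random stack \cite{Lu10}. For $\lambda\to0$ at fixed $n\lambda$ one has $\Lambda^{n}\to e^{-n\lambda\epsilon/N}$, and Eq.\ \eqref{exact} reduces to Frahm's solution of the DMPK equation \cite{Fra95}.

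For $N\to\infty$ at fixed $n$, Eqs.\ \eqref{gn} and \eqref{sn} give the Fano factor $\frac13[1+\chi_{n}/(1+n\lambda)^{3}]$. This is the semiclassical result of de Jong and Beenakker \cite{Jon95}, and it equals $1-\Gamma$ for $n=1$.

Finally, take the stable distribution $p(s)=(s_{0}/2\pi)^{1/2}s^{-3/2}e^{-s_{0}/2s}$, for which $q\simeq(2s_{0}/\pi L)^{1/2}$ and $n_{L}\simeq(L/2s_{0})^{1/2}$. For $r\to0$ and $\Gamma\ll1$, Eqs.\ \eqref{mainG}--\eqref{smallr} become
\begin{equation}
\langle g\rangle\simeq N\Gamma\,\frac{\ln(2L/s_{0})+\gamma_{E}}{(2\pi L/s_{0})^{1/2}},\qquad F\simeq\frac13+\frac{\frac43\zeta(3)}{\ln(2L/s_{0})+\gamma_{E}}.
\end{equation}
These agree with Ref.\ \cite{Bee09}, including the constants. So does Eq.\ \eqref{higher} for the higher moments.

\section{Conclusion and outlook}

We have obtained the shot noise and all conductance moments of a phase-coherent L\'{e}vy chain, for any number of modes and any barrier transparency. The scaling laws of sequential tunneling emerge when the typical number of barriers is small compared to $\xi$. In sufficiently long chains all moments decay as $L^{-\alpha}$, and the Fano factor saturates at a value set by $N$ and $\Gamma$ alone.

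The amplitudes and crossover functions were derived for broken time-reversal symmetry. With that symmetry present we have shown only that the ultimate decay is $L^{-\alpha}$. The determinantal form \eqref{BK} is then lost, and a calculation of the amplitudes, which would be relevant for light, remains to be done. The crossover at the marginal exponents $\alpha=1,2$ and the effect of incomplete mode mixing are also open.

It was conjectured in Ref.\ \cite{Bee09} that subballistic anomalous diffusion always has $F=1/3$. Our results do not address that statement for classical dynamics. They do show that the one-third limit of the L\'{e}vy chain does not survive phase coherence, and that the deviation decreases only logarithmically with the number of modes.

\end{document}
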